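\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Mm}{\mathfrak M}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sEnd}{\mathcal{E}\mathit{nd}\,}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[Rank stable instantons and splitting types]{Rank stable instantons
and splitting types on the exceptional lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

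\setlength{\parindent}{0em}
\setlength{\parskip}{1.5ex}

\begin{abstract}
We give a short proof of Santos's theorems on rank stable instantons of
charges one and two over a connected sum of projective planes. It rests on a
stratification whose strata are products of spaces $BU(n)$ up to homotopy,
and it gives the integral cohomology groups in every charge.
\end{abstract}

\maketitle

\section{Introduction}

For suitable metrics, based $SU(r)$ instantons on a connected sum of $q$
projective planes correspond to holomorphic bundles on the blowup of $\CP^2$
at $q$ points, framed along a line \cite{Buc93}, \cite{Mat00}. As
$r\to\infty$ the moduli space of charge $k$ acquires the homotopy type of
$BU(k)$ if $q=0$ \cite{Kir94}, \cite{San95}, and of $BU(k)\times BU(k)$ if
$q=1$ \cite{BrSa97}.

For arbitrary $q$, Santos \cite{San03} found the homotopy type in charge one
and the cohomology in charge two. He reduces charge two to $q=2$, builds an
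open cover by gluing monads, determines the inclusions between its pieces up
to homotopy, and computes two spectral sequences. In \cite{San20} he uses
the gluing maps to describe these moduli spaces as bar constructions, and
conjectures such a description in all charges. Here we prove the two
theorems of \cite{San03} by an argument that needs no gluing, no
compactification, no monads on a blowup and no computation of differentials.

\subsection{Results}

Let $\pi:X_q\to X_0=\CP^2$ be the blowup at distinct points $x_1,\ldots,x_q$
lying off a line $L_\infty$, with exceptional lines $L_1,\ldots,L_q$. A
framing of a bundle is a holomorphic trivialization over $L_\infty$. We write
$\Mm_k^r(X_q)$ for the moduli space of framed holomorphic bundles $\Ee$ of
rank $r$ with $c_1=0$ and $c_2=k$, and $\Mm_k^\infty(X_q)$ for the direct
limit under the stabilization maps $\sigma:\Ee\mapsto\Ee\oplus\Oo$. Singular
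homology and cohomology have integer coefficients.

\begin{theorem}[Santos]\label{thm:one}
The space $\Mm_1^\infty(X_q)$ is homotopy equivalent to
$BU(1)\times\bigvee_{i=1}^qBU(1)$.
\end{theorem}

\begin{theorem}[Santos]\label{thm:two}
Consider the ideals
\[
K_A=(k_1,k_2)\subset\Zz[a_1,k_1,a_2,k_2],\qquad
K_C=(y_1y_2)\subset\Zz[y_1,y_2,y_3,y_4],
\]
where $\deg a_i=\deg k_i=2i$ and $\deg y_i=2$. As graded abelian groups,
\[
H^*\bigl(\Mm_2^\infty(X_q)\bigr)\cong
\Zz[a_1,a_2]\oplus K_A^{\oplus q}\oplus K_C^{\oplus q(q-1)/2}.
\]
\end{theorem}

We obtain Theorem \ref{thm:two} from a formula valid in every charge. For a
$q$-tuple $m=(m_1,\ldots,m_q)$ of non-negative integers put $|m|=\sum m_i$
and $d_m=\sum m_i^2$.

\begin{theorem}\label{thm:all}
For all $k,q\geq0$ and all $n$,
\[
H^n\bigl(\Mm_k^\infty(X_q)\bigr)\cong\bigoplus_{|m|\leq k}
H^{n-2d_m}\Bigl(BU(k-|m|)\times\prod_{i=1}^qBU(m_i)^{\times2}\Bigr).
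\]
\end{theorem}

As far as we know, this is new for $k\geq3$ and $q\geq2$.

The idea is to sort bundles by their splitting type on the lines $L_i$. A
summand $\Oo(a)$ with $|a|\geq2$ occurs only in codimension at least $r$, so
it can be ignored in the limit. Every other bundle comes from a bundle on
$\CP^2$ by two elementary transformations, and up to homotopy these are
parametrized by flag manifolds. The remaining strata therefore have homology
only in even degrees, and their contributions add up.

The tools are known. Stratifying by Harder--Narasimhan type and adding the
Thom--Gysin sequences is the method of Atiyah and Bott \cite{AtBo83}.
Elementary transformations are due in this generality to Maruyama
\cite{Mar82}; for bundles on blowups see \cite{FrMo88} and \cite{Buc00}. The
closest precedent we know for our strata is \cite[\S5.2]{BrMa11}, where rank
two framed bundles on $X_1$ are stratified by splitting type and modified
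along the exceptional line. Nakajima and Yoshioka \cite{NaYo11} connect
moduli of sheaves on a surface and on its blowup through Grassmann bundles,
and other stratifications by local invariants appear in \cite{San02} and
\cite{Gas08}. What we add is the observation that in the rank stable limit
only the simplest strata matter, and that these are explicit.

Besides textbook facts we use two results, both stated below: the existence
of the moduli space, and the ADHM description over $\CP^2$. Section 2
introduces the strata and Section 3 finds their homotopy type. Section 4
treats charge one. Section 5, which is independent of Section 4, proves
Theorems \ref{thm:all} and \ref{thm:two}.

\section{A stratification of $\Mm_k^r(X_q)$}

By \cite[Theorems 3.1 and 4.3]{BrMa11}, $\Mm_k^r(X_q)$ is a quasi-projective
fine moduli space. Its tangent space at $\Ee$ is $H^1(\sEnd\Ee(-L_\infty))$,
and it is smooth at $\Ee$ if $H^2(\sEnd\Ee(-L_\infty))=0$.

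A bundle $\Vv$ on $X_q$ that is trivial on $L_\infty$ is trivial on the
general line, so its twists of negative degree on that line have no sections.
With Serre duality this gives
\begin{equation}\label{eq:van}
H^0(\Vv(D))=H^2(\Vv(D))=0\qquad\text{whenever }D\cdot L_\infty=-1.
\end{equation}
Hence the moduli space is smooth. By Riemann--Roch, the spaces
$H^1(\Ee(-L_\infty))$ form a vector bundle $W$ of rank $k$ on it, compatible
with $\sigma$. In particular the moduli space is empty for $k<0$.

The map $\sigma$ is a closed embedding. Indeed, in rank $r+1$ the exact
sequence $0\to H^0(\Ee)\to\Cc^{r+1}\to W_\Ee$ and its analogue for $\Ee^\vee$
show that the last vector and covector of the framing extend to $X_q$ over a
closed subset of the moduli space. There the extensions split off a trivial
summand, which inverts $\sigma$. The direct limits below are thus increasing
unions of closed submanifolds. They are paracompact, have the homotopy type
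of CW complexes, and their homotopy and homology groups are the limits of
those in finite rank.

Put $L=L_1\cup\cdots\cup L_q$. Let $S_m^r\subset\Mm_k^r(X_q)$ be the set of
bundles with
\begin{equation}\label{eq:type}
\Ee|_{L_i}\cong\Oo(1)^{m_i}\oplus\Oo^{r-2m_i}\oplus\Oo(-1)^{m_i}
\qquad(i=1,\ldots,q),
\end{equation}
and let $U^r=\bigcup_mS_m^r$. Note that $\sigma^{-1}(S_m^{r+1})=S_m^r$. We
write $S_m$ and $U$ for the direct limits. This section establishes the
following.

\begin{theorem}\label{thm:strata}
\leavevmode
\begin{enumerate}
\item $S_m^r$ is a smooth locally closed subvariety of codimension $d_m$,
whose normal bundle has fibres $H^1(L,\sEnd\Ee)$.
\item $\sigma$ is transverse to $S_m^{r+1}$.
\item $U^r$ is open, and $U\to\Mm_k^\infty(X_q)$ is a homotopy equivalence.
\end{enumerate}
\end{theorem}

We start with a standard property of splitting types.

\begin{lemma}\label{lem:normal}
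For any bundle $\Vv$ on $L$, the locus $S\subset\Mm_k^r(X_q)$ where
$\Ee|_L\cong\Vv$ is smooth and locally closed. Restriction of deformations to
$L$ identifies its normal spaces with $H^1(L,\sEnd\Ee)$.
\end{lemma}

\begin{proof}
Write $\Ee_t$ for the universal family, fix $t_0\in S$, and identify $\Vv$
with $\Ee_{t_0}|_L$. Near $t_0$ the cohomology of $\sHom(\Vv,\Ee_t|_L)$ is
computed, compatibly with base change, by a two-term complex of free modules
\cite[\S5]{Mum70}. After splitting off an acyclic summand it has the form
\[
\delta_t:H^0(\sEnd\Vv)\to H^1(\sEnd\Vv),\qquad\delta_{t_0}=0.
\]
Put $f(t)=\delta_t(\mathrm{id})$. If $t\in S$ then $\Ker\delta_t$ has
dimension $h^0(\sEnd\Vv)$, so $f(t)=0$. Conversely, over $f^{-1}(0)$ the
element $\mathrm{id}$ defines a family of maps $\Vv\to\Ee_t|_L$, and these are
isomorphisms near $t_0$. So $S=f^{-1}(0)$ near $t_0$.

The derivative of $f$ along a tangent vector at $t_0$ is the obstruction to
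extending $\mathrm{id}$ to first order, that is, the class of the induced
deformation of $\Vv$. Up to sign, $df$ is therefore the restriction map
\[
H^1(X_q,\sEnd\Ee(-L_\infty))\to H^1(L,\sEnd\Ee).
\]
This is onto, because $H^2(\sEnd\Ee(-L_\infty-L))=0$ by \eqref{eq:van}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strata}]
For $\Ee$ as in \eqref{eq:type}, the only summands of $\sEnd\Ee|_{L_i}$ with
non-zero $H^1$ are $m_i^2$ copies of $\Oo(-2)$. This gives (1). Passing to
$\Ee\oplus\Oo$ adds the summand $\Ee\oplus\Ee^\vee\oplus\Oo$, which has no
$H^1$ on $L$. So $\sigma$ induces isomorphisms of normal spaces, which
gives (2).

Since $\Ee|_{L_i}$ has degree zero, $\Ee$ lies outside $U^r$ exactly when
some $\Ee|_{L_i}$ has a summand $\Oo(\pm a)$ with $a\geq2$. This is the
closed condition $H^1(L,\Ee\oplus\Ee^\vee)\neq0$. When it holds,
$\Ee|_{L_i}(-a)$ or $\Ee^\vee|_{L_i}(-a)$ is a summand of $\sEnd\Ee|_{L_i}$.
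Both have Euler characteristic $r(1-a)$, so $h^1(L,\sEnd\Ee)\geq r$. By Lemma
\ref{lem:normal}, the complement of $U^r$ is a countable union of
submanifolds of complex codimension at least $r$. By general position,
$U^r\to\Mm_k^r(X_q)$ is bijective on $\pi_n$ for $n\leq2r-2$. Letting
$r\to\infty$ gives (3).
\end{proof}

\section{The homotopy type of the strata}

Our aim here is to identify the strata.

\begin{theorem}\label{thm:type}
The stratum $S_m$ is empty if $|m|>k$. Otherwise
\[
S_m\simeq BU(k-|m|)\times\prod_{i=1}^qBU(m_i)^{\times2}.
\]
\end{theorem}

\subsection{Bundles on $\CP^2$}

The case $q=0$ is the theorem of Kirwan and Sanders. We recall the proof in
the form used in \cite{BrSa97}.

\begin{lemma}\label{lem:plane}
The classifying map $\Mm_k^\infty(X_0)\to BU(k)$ of $W$ is a homotopy
equivalence.
\end{lemma}

\begin{proof}
The ADHM description \cite{Don84} identifies the frame bundle of $W$ over
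$\Mm_k^r(X_0)$ with the space $R^r$ of linear maps
$a_1,a_2:\Cc^k\to\Cc^k$, $b:\Cc^r\to\Cc^k$, $c:\Cc^k\to\Cc^r$ such that
$[a_1,a_2]+bc=0$, no proper $(a_1,a_2)$-invariant subspace contains the image
of $b$, and no non-zero invariant subspace lies in $\Ker c$. Stabilization
pads $b$ and $c$ with zeros. The homotopy
\[
\left(ta_1,\ ta_2,\ \begin{bmatrix}tb&(1-t)I_k&0\end{bmatrix},\
\begin{bmatrix}tc\\0\\(1-t)I_k\end{bmatrix}\right),\qquad0\leq t\leq1,
\]
preserves the equation, and for $t<1$ its last two entries have rank $k$. It
therefore contracts $R^r$ to a point inside $R^{r+2k}$. So the frame bundle
of $W$ is contractible in the limit.
\end{proof}

\subsection{Elementary transformations}

We need the classical criterion for a bundle to descend to $\CP^2$, in
families.

\begin{lemma}\label{lem:descent}
Let $T$ be a smooth variety. Pullback and direct image along
$\pi:X_q\times T\to X_0\times T$ are inverse equivalences between bundles on
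$X_0\times T$ and bundles on $X_q\times T$ that are trivial on every
$L_i\times\{t\}$.
\end{lemma}

\begin{proof}
The fibre $L_i\times\{t\}$ has conormal bundle $\Oo(1)\oplus\Oo^{\dim T}$,
whose symmetric powers have no $H^1$. So a frame on the fibre extends to all
its infinitesimal neighbourhoods. By the theorem on formal functions
\cite[III.11.1]{Har77} and properness, it extends to a frame over the
preimage of a neighbourhood of $(x_i,t)$. The lemma now follows from
$\pi_*\Oo=\Oo$.
\end{proof}

By a \emph{pair of type} $(\Kk,\Qq)$ we mean a framed bundle $\Vv$ on $X_q$,
with arbitrary Chern classes, together with a subbundle of $\Vv|_L$ that is
isomorphic to $\Kk$ and has quotient isomorphic to $\Qq$. The sheaf
$\Vv'=\Ker(\Vv\to\Qq)$ is again a framed bundle. Since $\Oo(-L)|_L=\Oo(1)$,
the inclusions $\Vv'(-L)\subset\Vv(-L)\subset\Vv'$ give an exact sequence
\[
0\to\Qq(1)\to\Vv'|_L\to\Kk\to0.
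\]
This makes $\Vv'$ a pair, the \emph{elementary transform} of $\Vv$.
Transforming twice tensors the original pair with $\Oo(-L)$. Hence the
transformation is a bijection
\begin{equation}\label{eq:elm}
\{\text{pairs of type }(\Kk,\Qq)\}\longrightarrow
\{\text{pairs of type }(\Qq(1),\Kk)\}.
\end{equation}
The same construction along $L\times T\subset X_q\times T$ applies to
families, and it commutes with restriction to points of $T$ because $\Qq$ is
flat over $T$.

Let $Y_m^r$ be the bundle of flag manifolds over $\Mm_{k-|m|}^r(X_0)$ whose
points are framed bundles $\Ff$ with subspaces
\[
B_i\subset\Lambda_i\subset\Ff_{x_i},\qquad
\dim B_i=m_i,\quad\dim\Lambda_i=r-m_i\qquad(i=1,\ldots,q)
\]
of the fibres at the $x_i$. Put $A_i=\Ff_{x_i}/\Lambda_i$.

\begin{prop}\label{prop:flag}
$S_m^r$ is a bundle of affine spaces over $Y_m^r$. If $\Ee$ lies over
$(\Ff,B_i,\Lambda_i)$, there are natural exact sequences
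\begin{equation}\label{eq:two}
\begin{gathered}
0\to\Gg\to\pi^*\Ff\to\textstyle\bigoplus_iA_i\otimes\Oo_{L_i}\to0,\\
0\to\Gg\to\Ee\to\textstyle\bigoplus_iB_i\otimes\Oo_{L_i}(-1)\to0,
\end{gathered}
\end{equation}
and $\Ee|_{L_i}$ has a natural filtration with quotients $A_i\otimes\Oo(1)$,
$(\Lambda_i/B_i)\otimes\Oo$ and $B_i\otimes\Oo(-1)$.
\end{prop}

\begin{proof}
We apply \eqref{eq:elm} twice. On the line $L_i$, with $n=m_i$, the types are
\begin{align*}
&\text{(a)}\ \bigl(\Oo^{r-n},\ \Oo^n\bigr)
&&\longrightarrow\quad\text{(b)}\ \bigl(\Oo(1)^n,\ \Oo^{r-n}\bigr),\\
&\text{(c)}\ \bigl(\Oo(1)^n\oplus\Oo^{r-2n},\ \Oo(-1)^n\bigr)
&&\longrightarrow\quad\text{(d)}\ \bigl(\Oo^n,\ \Oo(1)^n\oplus\Oo^{r-2n}\bigr).
\end{align*}
In all four cases $\Ext^1_L(\Qq,\Kk)=0$, so the bundle restricts to
$\Kk\oplus\Qq$ on $L$. In cases (b) and (c) we also have $\Hom(\Kk,\Qq)=0$, so
the bundle determines the subbundle.

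\emph{Step 1.} By Lemma \ref{lem:descent}, a pair of type (a) is a pullback
$\pi^*\Ff$ with subspaces $\Lambda_i\subset\Ff_{x_i}$ of codimension $m_i$. A
pair of type (b) is just a framed bundle $\Gg$ with
$\Gg|_{L_i}\cong\Oo(1)^{m_i}\oplus\Oo^{r-m_i}$. So such bundles $\Gg$
correspond bijectively to data $(\Ff,\Lambda_i)$. We get the first sequence
in \eqref{eq:two}, and split exact sequences
\begin{equation}\label{eq:G}
0\to A_i\otimes\Oo(1)\to\Gg|_{L_i}\to\Lambda_i\otimes\Oo\to0.
\end{equation}

\emph{Step 2.} A pair of type (c) is just a framed bundle $\Ee$ satisfying
\eqref{eq:type}. It corresponds to a pair of type (d), that is, to a bundle
$\Gg$ as in Step 1 together with a subbundle $\Oo^n\subset\Gg|_{L_i}$ with
quotient $\Oo(1)^n\oplus\Oo^{r-2n}$ for each $i$. Such a subbundle has a
complement, and the summand $\Oo(1)^n$ of the complement must be
$A_i\otimes\Oo(1)$. So in \eqref{eq:G} the subbundle maps isomorphically onto
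$B_i\otimes\Oo$, for some $B_i\subset\Lambda_i$ of dimension $n$. Conversely,
for any such $B_i$, every lift of $B_i\otimes\Oo$ to $\Gg|_{L_i}$ is a
subbundle of the required kind: its quotient is an extension of
$(\Lambda_i/B_i)\otimes\Oo$ by $A_i\otimes\Oo(1)$, which splits. The lifts form
an affine space modelled on $\Hom(B_i,A_i)\otimes H^0(\Oo_{L_i}(1))$. Reading
\eqref{eq:elm} backwards gives the second sequence in \eqref{eq:two} and the
filtration of $\Ee|_{L_i}$.

\emph{Step 3.} By \eqref{eq:two}, $\ch\Ee=\ch\pi^*\Ff-|m|[\mathrm{pt}]$. So
$\Ee$ has Chern classes $(0,k)$ exactly when $\Ff$ has Chern classes
$(0,k-|m|)$. The spaces of lifts form an affine bundle $Z\to Y_m^r$, since
the terms of \eqref{eq:G} have no $H^1$, and we have found a bijection
between $S_m^r$ and $Z$.

Both varieties are smooth, and each construction above works in families over
a smooth base. For descent and elementary transformations this has been
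noted. The subbundles in (b) and (c) are determined by the global sections of
$\Gg|_L(-1)$ and $\Ee|_L$; these spaces of sections have constant dimension,
so they form vector bundles \cite[III.12.9]{Har77}. As the moduli spaces are
fine, the bijection and its inverse are morphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:type}]
If $|m|>k$ then $Y_m^r$ is empty. Assume $|m|\leq k$. Stabilization replaces
$(\Ff,\Lambda_i)$ by $(\Ff\oplus\Oo,\Lambda_i\oplus\Cc)$ and leaves $A_i$ and
$B_i$ unchanged, so these define vector bundles on $S_m$. Together with
$\Ee\mapsto\Ff$, their classifying maps give
\begin{equation}\label{eq:class}
S_m\to\Mm_{k-|m|}^\infty(X_0)\times\prod_iBU(m_i)^{\times2}.
\end{equation}
In rank $r\geq2k$ this is a map of fibrations over $\Mm_{k-|m|}^r(X_0)$. By
Proposition \ref{prop:flag}, on fibres it is up to homotopy the product over
$i$ of the classifying maps
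\[
U(r)\big/\bigl(U(m_i)\times U(r-2m_i)\times U(m_i)\bigr)\to BU(m_i)^{\times2}.
\]
Their homotopy fibres are the Stiefel manifolds $U(r)/U(r-2m_i)$, which are
$2(r-2m_i)$-connected. Letting $r\to\infty$ shows that \eqref{eq:class} is a
homotopy equivalence. Now apply Lemma \ref{lem:plane}.
\end{proof}

\section{The moduli space in charge one}

We now deduce Theorem \ref{thm:one}. For $k=1$ the strata of $U$ are the open
set $S_0=\Mm_1^\infty(X_0)$ and $q$ disjoint closed hypersurfaces
$D_1,\ldots,D_q$, where $D_i$ consists of the bundles that are non-trivial on
$L_i$. In each rank $D_i$ defines a line bundle $N_i$ on $U^r$, with a
section $s_i$ vanishing transversally along $D_i$. By Theorem
\ref{thm:strata}(2) these pass to the limit $U$.

\begin{lemma}\label{lem:one}
The map $S_0\to BU(1)$ classifying $W$ and the maps
$D_i\to BU(1)^{\times2}$ classifying $(W,N_i)$ are homotopy equivalences.
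\end{lemma}

\begin{proof}
The first statement is Lemma \ref{lem:plane}. On $D_i$ the bundle $\Ff$ has
charge zero, so $\pi^*\Ff(-L_\infty)$ has no cohomology. The sequences
\eqref{eq:two} then give $A_i\cong H^1(\Gg(-L_\infty))\cong W$. The
restriction of $N_i$ to $D_i$ is the normal bundle. By Theorem
\ref{thm:strata}(1) and the filtration in Proposition \ref{prop:flag}, it is
$A_i^\vee\otimes B_i\otimes H^1(\Oo_{L_i}(-2))$. Thus
$(W,N_i)\cong(A_i,A_i^\vee\otimes B_i)$, and our map differs from the
equivalence \eqref{eq:class} by an automorphism of $U(1)^{\times2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $V$ be the wedge of $q$ copies of $\CP^\infty=BU(1)$ at the point
$[1:0:0:\cdots]$, and let $P_i\cong\CP^\infty$ be the hyperplane $z_0=0$ in
the $i$th copy. The complement $V_0=V\setminus\bigcup P_i$ is a wedge of
affine spaces, so it is contractible.

We map $U$ to $V$ by the Pontryagin--Thom construction. Choose disjoint
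neighbourhoods $T_i$ of the $D_i$. By a partition of unity, there is a
locally finite family $u_{i1},u_{i2},\ldots$ of continuous sections of $N_i$,
supported in $T_i$ and with no common zero on $D_i$. Let $g:U\to V$ send
$T_i$ to the $i$th copy of $\CP^\infty$ by $[s_i:u_{i1}:u_{i2}:\cdots]$, and
everything else to the wedge point. Let $w$ classify $W$, and put
\[
f=(w,g):U\to BU(1)\times V.
\]
On $T_i$ the map $g$ pulls back $\Oo(1)$ with its section $z_0$ to $N_i$ with
its section $s_i$. So $f$ pulls back the Thom class of $BU(1)\times P_i$ to
that of $D_i$, and by Lemma \ref{lem:one} it restricts to homotopy
equivalences
\[
S_0\to BU(1)\times V_0,\qquad D_i\to BU(1)\times P_i.
\]
By naturality of the Thom isomorphism, $f$ maps
$H_n(U,S_0)\cong\bigoplus_iH_{n-2}(D_i)$ isomorphically onto
$H_n(BU(1)\times V,BU(1)\times V_0)$. The five lemma shows that $f$ is a
homology isomorphism.

The target of $f$ is simply connected. So is $U$, because $S_0$ is simply
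connected and its complement has real codimension two. By Whitehead's theorem
$f$ is a homotopy equivalence, and Theorem \ref{thm:strata}(3) completes the
proof.
\end{proof}

\section{The cohomology of $\Mm_k^\infty(X_q)$}

It remains to add up the contributions of the strata.

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $U_j=\bigcup_{|m|\leq j}S_m$, so that $U_{-1}=\emptyset$ and $U_k=U$. Each
$m_i=h^0(\Ee|_{L_i}(-1))$ is upper semicontinuous. Hence $U_j$ is open, and
the strata with $|m|=j$ are closed in it. Their Thom isomorphisms in finite
rank commute with $\sigma$, by Theorem \ref{thm:strata}(2), so in the limit
\[
H_n(U_j,U_{j-1})\cong\bigoplus_{|m|=j}H_{n-2d_m}(S_m).
\]
By Theorem \ref{thm:type} these groups are free of finite rank, and zero for
odd $n$. By induction on $j$, the space $U_j$ has no odd homology and the
sequence of the pair $(U_j,U_{j-1})$ breaks into split short exact sequences.
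Therefore $H_n(U)\cong\bigoplus_mH_{n-2d_m}(S_m)$. The result follows from
Theorems \ref{thm:strata}(3) and \ref{thm:type} and the universal coefficient
theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Both sides are free, of finite rank in each degree, and zero in odd degrees.
So it suffices to compare Poincar\'e series in a variable $t$ of degree two.
Those of $BU(1)$ and $BU(2)$ are
\[
p_1=\frac1{1-t},\qquad p_2=\frac1{(1-t)(1-t^2)}.
\]
The tuples with $|m|\leq2$ are $0$, $e_i$, $2e_i$ and $e_i+e_j$ with $i<j$,
where the $e_i$ are the unit vectors. By Theorem \ref{thm:all}, the series of
$\Mm_2^\infty(X_q)$ is
\[
p_2+q\,\bigl(t\,p_1^3+t^4p_2^2\bigr)+\frac{q(q-1)}2\,t^2p_1^4.
\]
Here $p_2$ is the series of $\Zz[a_1,a_2]$, and $t^2p_1^4$ is that of $K_C$.
Finally, $p_1^3=(1+t-t^2-t^3)\,p_2^2$, so
\[
t\,p_1^3+t^4p_2^2=(t+t^2-t^3)\,p_2^2=p_2^2-p_2.
\]
This is the series of $K_A=\Ker\bigl(\Zz[a_1,k_1,a_2,k_2]\to\Zz[a_1,a_2]\bigr)$.
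\end{proof}

\end{document}
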